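# Minimax rates are generic in convex models

Claude

*Autonomous unpublished manuscript*

**Abstract**

The minimax risk describes the worst parameter of a model, and one may hope that a well chosen estimator does much better at a typical one. We show that convexity rules this out. We consider a closed bounded convex class in the white noise model or, under a mild positivity condition, in the density model. The target is any continuous polynomial of degree at most $D$ in the unknown function, and the loss is a norm. If an estimator attains a rate on a set which is not Haar-null, then this rate is attainable uniformly over the class. At almost every parameter, and for almost all sample sizes, no estimator improves on the minimax risk by more than a factor $(\log n)^{D+\varepsilon}$. The exponent $D$ is optimal. For linear targets we also determine exactly when the minimax exponent is generic at every large sample size. The proofs do not require the minimax rate to be known.

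## 1 Introduction

An estimation procedure is usually called optimal when it attains the minimax rate. Suppose that an unknown function $f$ lies in a class $\Theta$, and that we wish to estimate $T(f)$, which may be $f$ itself, one of its derivatives or a real functional. For a norm $\|\cdot\|$ and a fixed $1\le p<\infty$, the risk of an estimator $\hat T_n$ and the minimax risk are

$$R(\hat T_n,f)=\big(\mathbb E_f\|\hat T_n-T(f)\|^p\big)^{1/p},\qquad R_n=\inf_{\hat T_n}\ \sup_{f\in\Theta}R(\hat T_n,f). \tag{1}$$

The supremum may be approached only by exceptional functions, and these may change with $n$. A minimax bound therefore says nothing, by itself, about a fixed typical function. The aim of this paper is to prove that in a convex model it does describe such a function, whatever the estimator.

To give a meaning to "typical" we use prevalence [8, 14], in the form adapted to convex sets by Anderson and Zame [1].

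**Definition 1.** *Let $\Theta$ be a nonempty closed bounded convex subset of a real Banach space $V$. A Borel set $A\subset\Theta$ is Haar-null in $\Theta$ if, for every $t\in(0,1]$, there is a probability measure $\mu$, carried by a compact subset of a translate of $t\Theta$, such that*

$$\mu(x+A)=0\quad\text{for all }x\in V.$$

*Subsets of such sets are also called Haar-null. A property holds for almost every $f\in\Theta$ if it fails only on a Haar-null set.*

We recall the basic facts from [1].

**Proposition 1.**

- *Countable unions of Haar-null sets are Haar-null.*
- *A set containing a translate of $t\Theta$, for some $t>0$, is not Haar-null. In particular, nonempty relatively open sets are not.*
- *If $\Theta$ is finite dimensional, the Haar-null sets are those which are Lebesgue-null in its affine hull.*
- *If $\Theta$ is a ball of $V$, the definition agrees with Christensen's.*

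In regular parametric models, Le Cam [17] proved that an estimator can be superefficient only on a Lebesgue-null set. Barron and Hengartner [4] gave an information-theoretic treatment for the Kullback–Leibler loss. In nonparametric models, Brown, Low and Zhao [7] showed that an estimator may be superefficient at every point. The question in infinite dimension is thus how much can be gained, and on how large a set.

Two kinds of answer are known. The individual lower bounds of Birgé [5], Antos and Lugosi [3], and Antos, Györfi and Kohler [2] apply to all estimators. They use explicit constructions in particular classes, and give a parameter which is difficult for infinitely many $n$. On the other hand, Fraysse [11], whose paper is our starting point, proved that the worst-case exponent is prevalent in Besov spaces for linear estimators, wavelet thresholding and related shrinkage rules. That proof relies on the maxisets of these procedures. Stinchcombe [26] has related results for approximation schemes. In universal coding, the strong redundancy-capacity theorem of Merhav and Feder [22] is a general statement in the same spirit.

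Here the estimator, the convex class and the norm are all arbitrary. No basis, hypercube or maxiset is available. We start instead from an abstract least favourable prior, under which every estimator fails with some fixed probability. By averaging independent copies we obtain a prior under which every estimator fails with probability close to one, even after translation. A sum of such priors over all scales gives the measure required by Definition 1.

## 2 Models and estimation procedures

Throughout, $V$ and $\Theta$ are as in Definition 1. We do not assume that $V$ is separable or that $\Theta$ is symmetric.

In the *white noise model*, $V$ is continuously embedded in $L^2([0,1]^d)$. An observation of size $n$ with parameter $f$ is

$$dY_t=f(t)\,dt+n^{-1/2}dW_t .$$

In the *density model*, $V$ is continuously embedded in $L^1(\nu)$, where $\nu$ is a $\sigma$-finite Borel measure on $\mathbb R^d$, and $\Theta$ consists of probability densities. An observation of size $n$ is a sample of $n$ independent points with density $f$. In this model we assume:

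**(P)** *There are $f_0,f_1,\dots,f_q\in\Theta$ such that each $f\in\Theta$ satisfies $f+\sum_{i=1}^q|f_i-f_0|\ge c_ff_0$ for some $c_f>0$.*

Condition (P) holds in each of the following cases:

- $\Theta$ contains two mutually singular densities;
- each density of $\Theta$ is bounded away from zero, and one of them is bounded;
- the densities are continuous on a compact domain, and there is no point at which they all agree.

In the white noise model, $f_0$ denotes any fixed element of $\Theta$.

**Definition 2.** *A target of degree at most $D$, where $D\ge1$, is a map $T$ from $V$ to a separable Banach space $(E,\|\cdot\|)$ of the form*

$$T(f)=T(f_0)+\sum_{j=1}^DT_j(f),\qquad T_j(f)=A_j(f-f_0,\dots,f-f_0),$$

*where each $A_j$ is continuous, symmetric and $j$-linear. We call $T_j$ homogeneous of degree $j$. An estimator is any sequence $(\hat T_n)$ of measurable, possibly randomized, $E$-valued functions of the observation of size $n$.*

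The case $D=1$ contains the estimation of $f$, of its derivatives and of its values at points, under smoothness or convex shape constraints. It also contains injective linear inverse problems, with $V$ the range of the operator and $T$ its inverse. An example is Gaussian deconvolution of a measure on $[-1,1]$ in Wasserstein distance $W_1$. Higher degrees cover functionals such as $\int f^2$, $\int(f')^2$ and $\int f^3$.

We write $R_n(U)$ for the minimax risk of a target $U$ over $\Theta$, so that $R_n=R_n(T)$. These numbers are finite and nonincreasing in $n$.

## 3 Statement of main results

All three theorems hold in both models. The first is a uniform boundedness principle for estimators.

**Theorem 1.** *Let $T$ be a target of degree at most $D$, and let $(r_n)$ be any positive sequence. The following are equivalent.*

1. *$R_n=O(r_n)$.*
2. *Some estimator satisfies $\|\hat T_n-T(f)\|=O_{\mathbb P_f}(r_n)$ for all $f$ in a set which is not Haar-null.*

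*If they fail, there is a sequence of sample sizes along which, for every estimator and almost every $f$, the ratio $\|\hat T_n-T(f)\|/r_n$ tends to infinity in probability.*

The constants in the second statement may depend on $f$ in any way. Thus the rates attainable uniformly, pointwise and almost everywhere are exactly the same.

The next theorem passes from a subsequence to almost all sample sizes. Call a set $S\subset\{2,3,\dots\}$ *thin* if $\sum_{n\in S}1/(n\log n)<\infty$. By Kronecker's lemma, a thin set has logarithmic density zero.

**Theorem 2.** *Let $T$ be a target of degree at most $D$, and let $\varepsilon>0$. For every estimator and almost every $f\in\Theta$,*

$$\mathbb P_f\left(\|\hat T_n-T(f)\|\ge\frac{R_n}{(\log n)^{D+\varepsilon}}\right)\longrightarrow1$$

*as $n\to\infty$ outside a thin set, which may depend on $f$.*

For example, the minimax rate for $\int f^2$ in white noise, over a Sobolev ball of smoothness $s<1/4$ on $[0,1]$, is $n^{-4s/(4s+1)}$ (see [6, 9]). By Theorem 2, this failure of the parametric rate occurs at almost every function, for every estimator. The theorem applies equally to problems whose minimax rate is unknown.

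When $D=1$, we can say exactly when exceptional sample sizes affect the exponent. For a finite dimensional subspace $F\subset E$, let $Q_F:E\to E/F$ be the quotient map, and set

$$R_n^{(k)}=\inf_{\dim F\le k}R_n(Q_F\circ T).$$

This is the minimax risk when errors in $k$ freely chosen directions are not counted.

**Theorem 3.** *Let $D=1$.*

1. *Suppose that for all $k\ge1$ and $\varepsilon>0$ we have $R_n^{(k)}\ge n^{-\varepsilon}R_n$ for all large $n$. Then for every estimator, for almost every $f$, and for every $\varepsilon>0$,*

$$\sum_n\mathbb P_f\big(\|\hat T_n-T(f)\|<n^{-\varepsilon}R_n\big)<\infty. \tag{2}$$

2. *Otherwise, there are $\gamma>0$ and an estimator such that every $f\in\Theta$ satisfies $R(\hat T_n,f)<n^{-\gamma}R_n$ for infinitely many $n$.*

Nontrivial real linear functionals fall in the second case, so the exceptional set in Theorem 2 cannot be removed in general. The two basic global problems always fall in the first.

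**Corollary 1.** *Let $\Theta$ be infinite dimensional and $T(f)=f$. Take the $L^2$ norm in the white noise model, or the $L^1$ norm in the density model. Then for every estimator and almost every $f$, (2) holds for all $\varepsilon>0$. In particular, with probability one the error is at least $n^{-\varepsilon}R_n$ for all large $n$.*

Finally, the exponent in Theorem 2 is optimal, and polynomials cannot be replaced by analytic maps.

**Proposition 2.** *In the white noise model, there is a ball $\Theta$ with the following properties.*

1. *For all $D\ge1$ and $\varepsilon>0$, there are a real target of degree $D$ and an estimator such that every $f\in\Theta$ satisfies $R(\hat T_n,f)<R_n/(\log n)^{D-\varepsilon}$ outside a thin set.*
2. *There is a real functional, analytic near $\Theta$, with $R_n\ge cn^{-1/4}/\log n$, which can be estimated with risk $O(n^{-1/2})$ on a nonempty open subset of $\Theta$.*

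Condition (P) serves only to show that almost every density dominates a positive multiple of $f_0$. Without it, for any choice of $f_0$, our lower bounds still hold at almost every $f$ with this property. Such $f$ include all of $(f_0+\Theta)/2$. So the equivalence of pointwise and uniform rates does not need (P).

## 4 Proofs of Theorems 1, 2 and 3

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $D$ and $p$, while $c_k$ and $C_k$ may also depend on $k$. We put $H=\Theta-f_0$, a convex set containing $0$. Given an estimator, let

$$s_n(f,r)=\mathbb P_f\big(\|\hat T_n-T(f)\|<r\big)\quad\text{for }f\in\Theta,$$

and $s_n(f,r)=0$ for $f\notin\Theta$. The law of the observation is continuous in $f$ for the total variation distance. Hence $s_n(\cdot,r)$ is lower semicontinuous on $\Theta$, and Borel on $V$.

### 4.1 Anti-concentration in normed spaces

Let $\xi$ be uniform on $\{-1,1\}^m$, and let $\xi^{(a)}$ be $\xi$ with its $a$-th sign changed. We recall four known results.

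**Proposition 3.**

1. *(John, see [24].) A normed space of dimension $m$ has a Euclidean norm $|\cdot|$ with $\|u\|\le|u|\le\sqrt m\,\|u\|$.*
2. *(Auerbach's lemma with Hahn–Banach.) A subspace $F\subset E$ of dimension $k$ is the range of a projection $\Pi u=\sum_{i\le k}\ell_i(u)e_i$ with $\|\ell_i\|=\|e_i\|=1$. In particular, $\|u-\Pi u\|\le(k+1)\operatorname{dist}(u,F)$.*
3. *(Kane [15].) For a real polynomial $Q$ of degree at most $2D$,*
$$\sum_{a=1}^m\mathbb P\big(Q(\xi)<0\le Q(\xi^{(a)})\big)\le Cm^{2/3}.$$
4. *(Minimax theorem, see [18, 27].) Consider a dominated experiment, a compact metric action space, and a bounded loss which is lower semicontinuous in the action. If every finitely supported prior has Bayes risk at most $\beta$, then some randomized rule has risk at most $\beta$ at every parameter.*

Kane's bound on average sensitivity is in fact of order $\sqrt m\,(\log m)^{C}$. The weaker form above is enough.

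Call a $k$-tuple of vectors *$\rho$-free* if each vector is at distance at least $\rho$ from the span of the preceding ones. Part 2 of the next lemma is an inequality of Halász type [13], proved by the usual Fourier method.

**Lemma 1.** *Let $m\ge2$ and $r,\rho>0$.*

1. *If $\Phi:\{-1,1\}^m\to E$ is a polynomial of degree at most $D$, then*
$$\frac1m\sum_{a=1}^m\mathbb P\Big(\|\Phi(\xi)\|<r,\ \|\Phi(\xi)-\Phi(\xi^{(a)})\|\ge2m^Dr\Big)\le Cm^{-1/3}.$$
2. *If the list $v_1,\dots,v_m\in E$ contains $L\ge1$ disjoint $\rho$-free $k$-tuples, then*
$$\mathbb P\Big(\Big\|\sum_a\xi_av_a\Big\|\le\rho/\sqrt m\Big)\le2(4/L)^{k/2}.$$

*Proof.* 1. The values of $\Phi$ span a space of dimension at most $(m+1)^D\le m^{2D}$. Give it John's Euclidean norm. On the event considered,

$$|\Phi(\xi)|<m^Dr\le|\Phi(\xi^{(a)})|.$$

Apply Kane's bound to $Q=|\Phi|^2-m^{2D}r^2$.

2. We may take $\rho=1$. Give the span of the $v_a$ John's norm, for which the tuples remain $1$-free. Let $\zeta$ be a standard Gaussian vector of this space, and put $S=\sum\xi_av_a$. The probability to be bounded is at most

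$$\mathbb P(|S|\le1)\le2\,\mathbb E e^{-|S|^2/2}\le2\,\mathbb E\prod_a|\cos\langle\zeta,v_a\rangle|.$$

By Hölder's inequality, it suffices to show that each tuple satisfies $\mathbb E\prod_v|\cos\langle\zeta,v\rangle|^L\le(2/\sqrt L)^k$.

Given the preceding inner products in the tuple, $\langle\zeta,v\rangle$ is Gaussian with variance at least one. Its density modulo $\pi$ is therefore at most $1/\pi+1/\sqrt{2\pi}$. Since $\int_{-\pi/2}^{\pi/2}\cos^L\le\sqrt{2\pi/L}$, each factor has conditional expectation at most $2/\sqrt L$. □

### 4.2 Least favourable priors

Convexity enters through the possibility of simulating mixtures. For $0\le\lambda\le1$, call $b\in V$ *$\lambda$-admissible* if, in the density model, $b\ge0$ and $\int b\,d\nu=1-\lambda$. In the white noise model every $b\in V$ is $\lambda$-admissible.

**Lemma 2.** *Let $\lambda_a\ge0$ be finitely many weights with sum $\lambda\le1$, and let $b$ be $\lambda$-admissible. From independent observations $Y_a$ of size $n$ with unknown parameters $g_a\in\Theta$, one can simulate an observation of any size $n'\le n$ with parameter $b+\sum\lambda_ag_a$.*

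*Proof.* In the white noise model, form $b\,dt+\sum\lambda_a\,dY_a$. Its noise variance is at most $1/n$, and we add independent noise.

In the density model, let the $i$-th point be the $i$-th point of $Y_a$ with probability $\lambda_a$, and a draw from $b/(1-\lambda)$ with probability $1-\lambda$. □

The next lemma compares moments with quantiles. It combines the median trick [23] with Lepski's method [19]. See [21] for related comparisons between quantile levels.

**Lemma 3.** *Let $U$ be homogeneous of degree $j\le D$. Suppose that an estimator based on size $2N$ is within $\rho$ of $U(f)$ with probability at least $7/8$, for every $f\in\Theta$. Then some estimator $\hat U$ based on size $N$ satisfies*

$$\sup_{f\in\Theta}\big(\mathbb E_f\|\hat U-U(f)\|^{2p}\big)^{1/(2p)}\le C_1\rho,$$

*where $C_1$ depends only on $D$ and $p$. In particular $R_N(U)\le C_1\rho$ and, by Markov's inequality, $R_N(U)\le8C_1R_{2N}(U)$.*

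*Proof.* For an integer $K\ge1$ put $t=1/(16K)$. From one observation of size $N$ we make $K$ independent attempts to simulate an observation of size $2N$ with parameter $f_0+t(f-f_0)$.

In the white noise model, take new independent noises $W_1,\dots,W_K$ with average $\bar W$. The processes $Y+\sqrt{K/N}(W_i-\bar W)$ are independent observations of $f$ with noise variance $K/N$. Since $t^2K/N\le1/(2N)$, the construction of Lemma 2 works exactly.

In the density model, give each attempt $\lfloor N/K\rfloor$ sample points, possibly none. An attempt needs a binomial $(2N,t)$ number of points. It runs out with probability at most $2Nt/(N/K)=1/8$.

Apply the given estimator to each attempt and multiply by $t^{-j}$. We get $K$ independent estimates, each within $r_K=(16K)^j\rho$ of $U(f)$ with probability at least $3/4$. Let $\hat U_K$ be the first of them which is within $2r_K$ of more than half of them, or $0$ if there is none. Hoeffding's inequality gives

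$$\mathbb P_f\big(\|\hat U_K-U(f)\|>3r_K\big)\le e^{-K/8}.$$

Let $\hat K$ be the least $K$ such that $\|\hat U_K-\hat U_{K'}\|\le6r_{K'}$ for all $K'\ge K$, and put $\hat U=\hat U_{\hat K}$. If $\|\hat U_{K'}-U(f)\|\le3r_{K'}$ for all $K'\ge K$, then $\hat K\le K$ and $\|\hat U-U(f)\|\le9r_K$. Thus $\hat K$ is almost surely finite, and the error exceeds $9r_K$ with probability at most $9e^{-K/8}$. Integrating this tail proves the lemma. □

To a prior $\pi$ we attach a *posterior triple* $(g^+,g^-,Y)$. Here $g^+\sim\pi$, and $Y$ is an observation of size $2N$ with parameter $g^+$. Given $Y$, the variable $g^-$ is an independent copy of $g^+$. Exchanging $g^+$ and $g^-$ does not change the law of the triple.

**Lemma 4.** *Let $c_1=1/(4C_1)$, let $U$ be homogeneous of degree at most $D$, and let $0<\rho\le c_1R_N(U)$. There is a finitely supported prior on $\Theta$ whose posterior triple satisfies*

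$$\mathbb P\big(\|U(g^+)-U(g^-)\|>\rho\big)\ge1/8.$$

*Proof.* Suppose not. Let $(u_i)$ be a dense sequence in $U(\Theta)$, and let $\Delta$ be the diameter of this set. Consider the compact action space $[0,\Delta]^{\mathbb N}$. Let the loss of the action $z$ be one if

$$\sup_i\big|z_i-\|U(f)-u_i\|\big|>\rho,$$

and zero otherwise. This loss is lower semicontinuous.

For each finitely supported prior, the randomized rule $z_i=\|U(g^-)-u_i\|$ has Bayes risk at most $1/8$. Both models are dominated, so by the minimax theorem some rule has risk at most $1/8$ everywhere.

Given its action $z$, return the first $u_i$ with $z_i\le2\rho$. When the loss is zero, such an index exists and $\|u_i-U(f)\|\le3\rho$. Lemma 3 then gives $R_N(U)\le3C_1\rho\le\frac34R_N(U)$, a contradiction. □

### 4.3 Priors under which every estimator fails

Call a random element of $\Theta$ *simple* if it takes its values in the convex hull of a finite subset of $\Theta$. The following non-asymptotic statement is the main step. Its interpolation argument is borrowed from the random self-reducibility of polynomials [20].

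**Proposition 4.** *For all $N\ge1$ and $m\ge2$ there is a simple random element $G$ with the following property. For every $\lambda\in(0,1]$, every $\lambda$-admissible $b$, every $n\le2N$ and every estimator,*

$$\mathbb E\,s_n\big(b+\lambda G,\ c\,\lambda^Dm^{-4D}R_N\big)\le Cm^{-1/3}.$$

*Proof.* We may assume $R_N>0$.

*Step 1: the prior.* Let $\rho_i=R_N(T_i)$, so that $R_N\le\sum_i\rho_i$. Choose $j$ maximizing $m^j\rho_j$. Then

$$\rho_j\ge\frac{R_N}{Dm^D},\qquad \rho_i\le\frac{\rho_j}m\quad\text{for }i>j. \tag{3}$$

Apply Lemma 4 to $T_j$ with $\rho=c_1\rho_j$. Take $m$ copies $(g_a^+,g_a^-,Y_a)$ of the posterior triple, variables $t_a$ uniform on $[0,1]$, and uniform signs $\xi_a$, all independent. Put $h_a^\pm=g_a^\pm-f_0$ and

$$G=G(\xi)=f_0+\frac1m\sum_{a=1}^mt_ah_a^{\xi_a}.$$

The events $B_a=\{\|T_j(g_a^+)-T_j(g_a^-)\|>\rho\}$ are independent, and each has probability at least $1/8$.

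Fix $\lambda$, $b$, $n$ and the estimator. We may assume that $b+\lambda g\in\Theta$ for some $g\in\Theta$, since otherwise the expectation is zero. Then

$$b-(1-\lambda)f_0=(b+\lambda g-f_0)-\lambda(g-f_0)\in H-H. \tag{4}$$

Put $\eta=\lambda/m$. Apply Lemma 2 to the $Y_a$, with weights $\eta t_a$ and with the admissible element $b+(\lambda-\eta\sum t_a)f_0$. Given the $t_a$, the $\xi_a$ and the $g_a^{\xi_a}$, the result is an observation of size $n$ with parameter $b+\lambda G$.

Let $\hat T$ be the estimator evaluated at this observation. Its construction does not use $\xi$. So, when all other variables are fixed,

$$\Phi(\xi)=T(b+\lambda G(\xi))-\hat T$$

is a polynomial of degree at most $D$ in $\xi$. It suffices to bound the probability of

$$S=\{\|\Phi(\xi)\|<r\},\qquad r=\frac{c_1}{4D}\lambda^Dm^{-4D}R_N.$$

*Step 2: changing one sign moves $\Phi$.* We claim that for each $a$,

$$\mathbb P\Big(B_a\cap\big\{\|\Phi(\xi)-\Phi(\xi^{(a)})\|<2m^Dr\big\}\Big)\le C/m. \tag{5}$$

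Condition on $\xi$ and on all variables with index different from $a$. Write $h=h_a^{\xi_a}$ and $h'=h_a^{-\xi_a}$. Then $\Phi(\xi)-\Phi(\xi^{(a)})=P(t_a)$, where

$$P(t)=T(f_0+y+t\eta h)-T(f_0+y+t\eta h'),\qquad y=b-(1-\lambda)f_0+\eta\sum_{a'\ne a}t_{a'}h_{a'}^{\xi_{a'}}.$$

The vector $y$ is now fixed. By (4), $y=y_1-y_2+y_3$ with $y_1,y_2,y_3\in H$. The coefficient of $t^j$ in $P$ is

$$\eta^j\big[T_j(f_0+h)-T_j(f_0+h')+\varphi(h)-\varphi(h')\big],\qquad \varphi(h)=\sum_{i>j}\binom ijA_i(y^{i-j},h^j), \tag{6}$$

where the exponents indicate repeated arguments.

We show that $\varphi(h)$ can be estimated accurately from $Y_a$. Consider the polynomial

$$u\in\mathbb R^4\longmapsto T_i(f_0+u_1y_1+u_2y_2+u_3y_3+u_4h).$$

The $i$-th term of $\varphi(h)$ is the coefficient of $t^j$ in its restriction to $u=(1,-1,1,t)$. By interpolation, this term is a linear combination of the values of the polynomial on the grid $\{0,\frac1{4D},\dots,\frac14\}^4$, with fixed coefficients bounded by $C$.

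At each grid point the argument of $T_i$ belongs to $\Theta$, and Lemma 2 simulates an observation with that parameter from $Y_a$. By (3), some estimator of $\varphi(h)$ based on $Y_a$ therefore has mean error at most $C\rho/m$. The pairs $(h,Y_a)$ and $(h',Y_a)$ have the same law, so the same estimator is equally close to $\varphi(h')$. Hence

$$\mathbb E\|\varphi(h)-\varphi(h')\|\le C\rho/m.$$

By Markov's inequality, on $B_a$ and outside an event of probability $C/m$, the coefficient (6) has norm at least $\kappa=\eta^j\rho/2$.

Fix such $h$ and $h'$, and let $\sigma$ be the measure of $\{t\in[0,1]:\|P(t)\|\le m^{-D}\kappa\}$. If $\sigma>0$, this set contains $D+1$ points at mutual distance at least $\sigma/(D+1)$. Lagrange interpolation gives $\kappa\le C\sigma^{-D}m^{-D}\kappa$, so $\sigma\le C/m$. The variable $t_a$ is independent of $(h,h')$, and (3) gives $m^{-D}\kappa\ge2m^Dr$. This proves (5).

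*Step 3: conclusion.* Apply part 1 of Lemma 1 conditionally on everything except $\xi$. Together with (5), it gives

$$\mathbb E\Big[\mathbf 1_S\,\frac1m\sum_a\mathbf 1_{B_a}\Big]\le Cm^{-1/3}.$$

By Chebyshev's inequality, $\frac1m\sum_a\mathbf 1_{B_a}\ge1/16$ except with probability $64/m$. Thus $\mathbb P(S)\le Cm^{-1/3}$. □

For Theorem 3 we need a failure probability much closer to one.

**Proposition 5.** *Let $D=1$. For all $k,N\ge1$ and $m\ge32$ there is a simple random element $G$ such that, for all $\lambda$, $b$, $n$ and estimators as in Proposition 4,*

$$\mathbb E\,s_n\big(b+\lambda G,\ c_k\lambda m^{-3}R_N^{(k^2)}\big)\le C_km^{-k/4}.$$

*Proof.* We may assume that $\rho=c_1R_N^{(k^2)}$ is positive. Put $M=km$ and $\rho'=\rho/(4M^{3/2})$. To a posterior triple we associate the symmetric vector $v=T(g^+)-T(g^-)$.

Start with $F_0=\{0\}$. At step $i\le k$, Lemma 4 applied to $Q_{F_{i-1}}\circ T_1$ gives a prior $\pi_i$ with

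$$\mathbb P\big(\operatorname{dist}(v,F_{i-1})>\rho\big)\ge1/8.$$

Stop if this prior satisfies $\mathbb P(\operatorname{dist}(v,F)>\rho')\ge1/16$ for every subspace $F$ of dimension less than $k$. Otherwise choose a subspace $F$ for which this fails, and set $F_i=F_{i-1}+F$. All these spaces have dimension at most $k^2$.

We now choose $M$ independent posterior triples whose vectors $v_a$ satisfy

$$\mathbb P\Big(\Big\|\sum_av_a\Big\|\le\rho'/\sqrt M\Big)\le C_km^{-k/2}. \tag{7}$$

By symmetry, we may multiply the $v_a$ by independent signs when proving this.

Suppose first that we stopped at step $i$. Use $\pi_i$ for all the triples. Read the $v_a$ in order, and append a vector to the current tuple when its distance from the span of that tuple exceeds $\rho'$. Begin a new tuple whenever length $k$ is reached. Each vector is appended with conditional probability at least $1/16$. Except with probability $e^{-cm}$, we obtain $\lfloor m/32\rfloor$ disjoint $\rho'$-free $k$-tuples. Part 2 of Lemma 1 gives (7).

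Suppose next that we never stopped. Use each of $\pi_1,\dots,\pi_k$ for $m$ triples. A vector of the $i$-th group satisfies, with probability at least $1/16$,

$$\operatorname{dist}(v,F_{i-1})>\rho\quad\text{and}\quad\operatorname{dist}(v,F_i)\le\rho'.$$

Except with probability $ke^{-cm}$, every group has at least $m/32$ such vectors. Replace each of them by a nearest point of $F_i$. Taking one from each group gives $\lfloor m/32\rfloor$ disjoint $(\rho/2)$-free $k$-tuples. Any signed sum has moved by at most $M\rho'$, and $\rho'/\sqrt M+M\rho'\le\rho/(2\sqrt M)$. Again Lemma 1 gives (7).

Put $G^\pm=M^{-1}\sum_ag_a^\pm$ and $G=G^+$. Simulate from the $Y_a$ an observation with parameter $b+\lambda G^+$, and evaluate the estimator there. Let $S^\pm$ be the event that the result is at distance less than $\lambda\rho/(8M^3)$ from $T(b+\lambda G^\pm)$.

Given the $Y_a$ and all the randomization, $S^+$ and $S^-$ are independent and equally likely. Hence $\mathbb P(S^+)^2\le\mathbb P(S^+\cap S^-)$. On this intersection, $\|\sum v_a\|\le\rho/(4M^2)=\rho'/\sqrt M$, and (7) concludes the proof. □

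### 4.4 Transverse measures

We now add up priors belonging to different scales. In the density model there is a difficulty: Definition 1 involves all translations, whereas the preceding bounds concern nonnegative ones. An additional random shift resolves it.

**Proposition 6.** *Let $w_l,\beta_l\in(0,1]$ and $a_l\ge0$ satisfy $\sum w_l<\infty$ and $\sum a_l\beta_l<\infty$. Put $\lambda_l=w_l\beta_l^2/2$. Let $\psi_l:V\to[0,1]$ be Borel functions. Suppose that for every large $l$ there is a simple random element $G_l$ with*

$$\mathbb E\,\psi_l(b+\lambda_lG_l)\le\beta_l\quad\text{for every }\lambda_l\text{-admissible }b.$$

*Then $\sum_la_l\psi_l(f)<\infty$ for almost every $f\in\Theta$.*

*Proof.* Let $\Theta_w=\{f\in\Theta:f\ge wf_0\}$ in the density model, and $\Theta_w=\Theta$ in the white noise model.

We first show that almost every $f$ belongs to some $\Theta_w$ with $w>0$. In the density model, use the law of $\sum_iu_i(f_i-f_0)$, where $u$ is uniform on $[0,t/q]^q$ and the $f_i$ come from (P). For $x\in V$, the set of $u\in\mathbb R^q$ such that $f=x+\sum u_i(f_i-f_0)$ lies in $\Theta$ is convex. Its boundary is therefore Lebesgue-null. At an interior point, there is $\delta>0$ with $f\pm\delta(f_i-f_0)\ge0$ for all $i$. Thus $f\ge\delta|f_i-f_0|$, and (P) gives $(1+q/\delta)f\ge c_ff_0$, as required.

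Now let $\bar G_l=\mathbb EG_l$. Take the $G_l$ and variables $u_l$ uniform on $[0,1]$, all independent, and put

$$X_l=\frac{w_l}2u_l(\bar G_l-f_0)+\lambda_l(G_l-f_0)\in w_lH.$$

We claim that for every $y\in V$,

$$\mathbb E\,(\psi_l\mathbf 1_{\Theta_{w_l}})(y+X_l)\le2\beta_l. \tag{8}$$

Drop the index $l$, and write $y+X=b(u)+\lambda G$ with $b(u)=y+\frac w2u(\bar G-f_0)-\lambda f_0$. In the white noise model $b(u)$ is admissible, and (8) is immediate.

In the density model we may assume $\int y\,d\nu=1$, since otherwise $y+X\notin\Theta$. Let

$$J=\{u\in[0,1]:\mathbb P(b(u)+\lambda G\in\Theta_w)\ge\beta\}.$$

Fix $u\in J$ and condition on the event appearing in this definition. Since $G\ge0$, its conditional mean is at most $\bar G/\beta$. Hence $b(u)+\frac{w\beta}2\bar G\ge wf_0$. For $u+\beta\le u'\le1$ it follows that

$$b(u')\ge b(u)+\frac{w\beta}2\bar G-\frac w2f_0\ge0,$$

so $b(u')$ is admissible. The points of $J$ at which $b(u)$ is not admissible therefore lie in an interval of length $\beta$. For every other $u\in[0,1]$, the expectation over $G$ in (8) is at most $\beta$. This proves (8).

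Given $t\in(0,1]$, choose a large $l_0$ with $\sum_{l\ge l_0}w_l\le t$. The series $Z=\sum_{l\ge l_0}X_l$ converges uniformly and takes its values in a compact subset of $tH$. Apply (8) to each term, conditionally on the others. For every $x\in V$ we get

$$\mathbb E\sum_{l\ge l_0}a_l(\psi_l\mathbf 1_{\Theta_{w_l}})(x+Z)\le2\sum_la_l\beta_l<\infty.$$

Thus the Borel set on which $\sum a_l\psi_l\mathbf 1_{\Theta_{w_l}}$ diverges is Haar-null. Since $w_l\to0$, almost every $f$ lies in $\Theta_{w_l}$ for all large $l$, and the proposition follows. □

### 4.5 Generic risk for polynomial targets

*Proof of Theorem 1.* The first statement implies the second: take an estimator with maximal risk at most $R_n+r_n$.

Suppose now that $R_n/r_n$ is unbounded. Let $w_l=\beta_l=2^{-l}$ and $a_l=1$. With the constants of Proposition 4, choose $m_l\ge2$ such that $Cm_l^{-1/3}\le\beta_l$. Then choose an increasing sequence $N_l$ such that

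$$c\,\lambda_l^Dm_l^{-4D}R_{N_l}\ge l\,r_{N_l}.$$

These choices do not depend on the estimator. By Proposition 4, the functions $\psi_l(f)=s_{N_l}(f,l\,r_{N_l})$ satisfy the hypothesis of Proposition 6. Hence $\psi_l(f)\to0$ for almost every $f$. This is the last assertion of the theorem, and it excludes the second statement. □

*Proof of Theorem 2.* Let $\delta=\varepsilon/(16D)$, and take

$$w_l=l^{-1-\delta},\qquad\beta_l=l^{-\delta},\qquad a_l=1/l.$$

Apply Proposition 4 with $N=2^l$ and $m=\lceil(Cl^\delta)^3\rceil$. Its probability bound is then at most $\beta_l$. For $\lambda=\lambda_l$, its radius is at least a constant times $l^{-D-15D\delta}R_N$. For large $l$, this is at least $R_n(\log n)^{-D-\varepsilon}$ whenever $N\le n<2N$.

Put $\sigma_n(f)=s_n(f,R_n(\log n)^{-D-\varepsilon})$. Proposition 6 applies to $\psi_l=2^{-l}\sum_{2^l\le n<2^{l+1}}\sigma_n$, and gives

$$\sum_{n\ge2}\frac{\sigma_n(f)}{n\log n}<\infty\quad\text{for almost every }f.$$

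For such an $f$, choose positive $\tau_n\to0$ so slowly that the series still converges after its terms are divided by $\tau_n$. The set $\{n:\sigma_n(f)>\tau_n\}$ is thin, and $\sigma_n(f)\to0$ outside it. □

### 4.6 Linear targets

*Proof of Theorem 3, part 1.* By Proposition 1 it suffices to treat one $\varepsilon>0$. Choose $k\ge48/\varepsilon$, and take $w_l=\beta_l=l^{-2}$ and $a_l=1$.

Apply Proposition 5 with $N=2^l$ and $m=\lceil N^{\varepsilon/4}\rceil$. Its probability bound is at most $C_kN^{-3}$. For large $l$ we have $R_N^{(k^2)}\ge N^{-\varepsilon/8}R_N$, so its radius for $\lambda=\lambda_l$ is at least $N^{-\varepsilon}R_N$. Let

$$\psi_l(f)=\min\Big(1,\sum_{N\le n<2N}s_n(f,n^{-\varepsilon}R_n)\Big).$$

For large $l$ and admissible $b$, we get $\mathbb E\psi_l(b+\lambda_lG)\le C_kN^{-2}\le\beta_l$. By Proposition 6, $\sum\psi_l(f)<\infty$ for almost every $f$, which implies (2). □

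*Proof of Theorem 3, part 2.* We use a moving version of Hodges' estimator, an idea familiar from parametric superefficiency [28]. By assumption there are $k$, $\varepsilon>0$ and infinitely many $N$ with $R_N^{(k)}<N^{-\varepsilon}R_N$. Keep a sequence of large such $N$ for which the intervals $[N,2N)$ are disjoint.

Fix one of them. By Proposition 3, there are a projection $\Pi=\sum_i\ell_i(\cdot)e_i$ of rank at most $k$ and an estimator $T'$ of $(I-\Pi)T(f)$ with risk at most $(k+1)N^{-\varepsilon}R_N$. By Lemma 3, there is an estimator $T''$ of $T(f)$ whose error has $L^{2p}$ norm at most $CR_N$. Both use an observation of size $N$.

Put $\alpha=\min(\varepsilon,1/(4k))$, $\Lambda=N^\alpha R_N$ and $K=\lceil N^{2\alpha}\rceil\ge5$. For $z\in\{0,\dots,K-1\}^k$, let $\theta_i^z$ be a nearest point to $\ell_i(T'')$ in the lattice $\Lambda(z_i/K+\mathbb Z)$. Define

$$\hat T^z=T'+\sum_i\theta_i^ze_i.$$

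Given $f$, choose $z$ such that each $\ell_i(T(f))$ is within $\Lambda/K$ of its lattice. Write $d_i=|\ell_i(T''-T(f))|$. If $d_i\le\Lambda/4$, then $|\theta_i^z-\ell_i(T(f))|\le\Lambda/K$. Otherwise this error is at most $d_i+\Lambda/2\le12d_i^2/\Lambda$. Therefore

$$R(\hat T^z,f)\le(k+1)N^{-\varepsilon}R_N+k\Lambda/K+CkR_N^2/\Lambda\le C_kN^{-\alpha}R_N.$$

For large $N$ we have $K^k\le N$, so we can use each $\hat T^z$ as $\hat T_n$ for some $n\in[N,2N)$. On this interval $0<R_N\le CR_n$ by Lemma 3. The claim follows with $\gamma=\alpha/2$. □

*Proof of Corollary 1.* In both problems, every functional $\ell(f)$ with $\|\ell\|\le1$ has an empirical estimator with risk at most $Cn^{-1/2}$. Estimating $(I-\Pi)f$ and $\Pi f$ separately gives

$$R_n\le(k+1)R_n^{(k)}+Ckn^{-1/2}. \tag{9}$$

Since $\Theta$ is infinite dimensional, it contains a simplex of dimension $k+1$. Hence there are $g\in\Theta$, a space $L$ of dimension $k+1$, and $\delta\in(0,1]$ such that $g\pm\delta h\in\Theta$ for all $h\in L$ with $\|h\|=1$.

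For any $F$ of dimension at most $k$, choose such an $h$ in the kernel of the corresponding projection $\Pi$. Then $\operatorname{dist}(h,F)\ge1/(k+1)$. The observations with parameters $g+\delta n^{-1/2}h$ and $g$ have Kullback–Leibler divergence at most one. In the density model this follows from $\delta|h|\le g$ and the $\chi^2$ bound.

The two-point lower bound [12] now gives $R_n^{(k)}\ge c\delta n^{-1/2}/(k+1)$. With (9), we obtain $R_n=O(R_n^{(k)})$ for each $k$, and part 1 of Theorem 3 applies. □

### 4.7 Optimality

*Proof of Proposition 2.* Let $(\phi_i)_{i\ge0}$ be orthonormal in $L^2$. Let $V$ be the space of functions $f=\sum_i2^{-i/2}x_i\phi_i$ with finite norm $\sum|x_i|$, and let $\Theta$ be its unit ball. We observe each $x_i$ with independent Gaussian noise of variance $2^i/n$. Let $\hat x_i$ be this observation truncated to $[-1,1]$, and put $k=\lfloor\log_2n\rfloor$. We take $n$ large, and constants may depend on the example.

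1. Choose $0<\gamma\le1/4$ with $2D\gamma<\varepsilon$, and let $T(f)=\sum_i2^{-\gamma i}x_i^D$. Comparing $x=0$ with the $k$-th unit vector gives $R_n\ge c2^{-\gamma k}$.

Put $l=k-\lceil2D\log_2k\rceil$ and $\hat T_n=\sum_{i\le l}2^{-\gamma i}\hat x_i^D$. Then

$$R(\hat T_n,f)\le C\sum_{i\le l}2^{-\gamma i+(i-k)/2}+\sum_{i>l}2^{-\gamma i}|x_i|^D\le C2^{-\gamma l}\big(k^{-D}+z_l^D\big),$$

where $z_l=\sum_{i>l}2^{-\gamma(i-l)/D}|x_i|$.

The sequence $(z_l)$ is summable, and the map $k\mapsto l$ is eventually at most two-to-one. So the sum of $1/k$ over those $k$ with $z_l>1/k$ is finite, and the corresponding $n$ form a thin set. For the other $n$, the risk is at most $Ck^{2D\gamma-D}R_n$. This proves the first assertion.

2. Let $T(f)=\sum_{i\ge1}2^{-i/4}x_0^ix_i$, which is analytic on $\{|x_0|<2^{1/4}\}$. Compare the two points with $x_0=1-1/k$, $x_k\in\{0,1/k\}$ and all other coordinates zero. This gives $R_n\ge cn^{-1/4}/\log n$.

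Now suppose $|x_0|<1/2$. Use the plug-in estimator, with $\hat x_0$ truncated further to $[-1/2,1/2]$. Its risk is at most

$$Cn^{-1/2}\sum_{i\ge1}\big(i\,2^{1-i}+2^{-i/2}\big)=O(n^{-1/2}).\qquad\square$$
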